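\documentclass[12pt,fleqn]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{{\cal C}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sq}{\operatorname{sq}}
\newcommand{\stat}[1]{\par\medskip\noindent{\bf #1.-}\ }
\newcommand{\pf}{\par\smallskip\noindent{\sl Proof}.-\ }
\newcommand{\fin}{\hfill{\bf q.e.d.}\par\medskip}

\begin{document}
\title{Iterated Andoyer variables and the connection between\\ the $(2d-2)$-D isotropic oscillator\\ and the $d$-D Kepler system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $d\ge3$ we give an explicit canonical transformation that turns the $(2d-2)$-D isotropic oscillator into the $d$-D Kepler system together with $d-2$ conjugate pairs of integrals. No constraint is imposed and no monopole term appears. The transformation is defined outside a set of codimension two, it is one-to-one up to sign, and its image is determined exactly. We also prove that rectilinear solutions cannot be included while the usual radial relations are kept. A variant which gives up those relations includes almost all of them, still without a {\sl bilinear relation}.
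\end{abstract}

\section{Introduction}
The classical links between the oscillator and Kepler systems depend on special dimensions. Writing $n$ for the dimension of the oscillator and $d$ for that of the Kepler system, the Levi-Civita, KS \cite{KS} and Hurwitz transformations \cite{Mar,Lav} have $(n,d)=(2,2)$, $(4,3)$, $(8,5)$, $(16,9)$. All but the first need bilinear constraints, and monopole terms appear when these are relaxed. Generalized KS transformations in the sense of Komarov and Le Van Hoang \cite{Kom} require $d-1$ to be a power of two. For arbitrary $d$ one has the spinorial construction of Cordani \cite{Cor}, again with constraints, and a correspondence between the {\sl radial} Schr\"odinger equations when $n=2d-2$ \cite{KNT,KMP}.

Ferrer \cite{Fer} found that the constraint can be avoided when $(n,d)=(4,3)$. In his Projective Andoyer variables the oscillator becomes the spatial Kepler system plus a conjugate pair of integrals $(\nu,N)$, and the bilinear relation is kept only for rectilinear solutions. The later accounts \cite{CDFL,FC} also deal with $n=4$, and their Andoyer charts leave out the same solutions.

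In this letter we prove Ferrer's theorem in every dimension $d$, with an exact description of its range (Theorem~1), and we show how to reach rectilinear solutions without a constraint (Theorem~2). The idea is to write a four-dimensional step of Andoyer type in such a way that part of its output can serve as input for the next step. Each repetition uses two more oscillators and produces one Kepler degree of freedom and one pair of integrals.

The two systems are defined by
\begin{equation}\label{ham}
{\cal H}_\omega=\tfrac12\big(|Q|^2+\omega|q|^2\big),\qquad
{\cal K}_\gamma=\tfrac12|X|^2-\frac{\gamma}{|x|},
\end{equation}
with $q,Q\in\R^n$, $x,X\in\R^d$, $n\ge d$ and $\omega\in\R$. We call {\sl connection} a smooth map $(q,Q)\mapsto(x,X,\eta)$, from an open subset of $T^*(\R^n\setminus0)$ to $T^*(\R^d\setminus0)\times\C^{n-d}$, which preserves the symplectic form and satisfies the {\sl radial relations}
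\begin{equation}\label{radial}
|x|=|q|^2,\qquad |X|=\frac{|Q|}{2|q|}.
\end{equation}
The transformations of Levi-Civita and Ferrer are examples. Relations (\ref{radial}) give, for all $\omega$ and $h$,
\begin{equation}\label{time}
{\cal H}_\omega-h=4|x|\Big({\cal K}_{h/4}+\frac{\omega}{8}\Big).
\end{equation}
Hence, after the change of time $dt=4|x|\,d\tau$, a connection takes every oscillator solution of energy $h$ in its domain to a Kepler solution with $\gamma=h/4$ and energy $-\omega/8$, while $\eta$ stays constant. One map serves for all signs of the energy.

We say that a set has {\sl codimension at least $m$} if it lies in a finite union of submanifolds of codimension at least $m$.

\section{Starting with the plane of motion}
For $z=q+iQ\in\C^k$ we put $z\cdot z'=\sum z_jz_j'$, $|z|^2=\bar z\cdot z$ and
\[
J(z)=\tfrac12|z|^2,\qquad \alpha(z)=\tfrac12\im(\bar z\cdot dz).
\]
Since $d\alpha=\sum dq_j\wedge dQ_j$, a map which preserves $\alpha$ is canonical. The form $\alpha$ is invariant under complex linear isometries, it vanishes on real vectors, and
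\begin{equation}\label{rules}
\alpha(\bar z)=-\alpha(z),\qquad \alpha(z\otimes w)=|w|^2\alpha(z)+|z|^2\alpha(w).
\end{equation}
The second rule includes multiplication by a scalar function. In particular, $\alpha(fz)=f^2\alpha(z)$ for real $f$.

A state is {\sl rectilinear} if $L=\sqrt{|q|^2|Q|^2-(q\cdot Q)^2}$ vanishes. If $L>0$ we write
\[
q=\sqrt\rho\;u,\qquad Q=2\sqrt\rho\,P\,u+\frac{L}{\sqrt\rho}\,v,\qquad \zeta=\sqrt L\,(u+iv),
\]
with $u,v$ orthonormal. The vector $\zeta$ belongs to the cone
\[
\cC_n=\{\zeta\in\C^n\setminus0:\ \zeta\cdot\zeta=0\},
\]
which is Souriau's model \cite{Sou} of $T^*S^{n-1}$ without its zero section. We have $J(\zeta)=L$ and $Q\cdot dq=P\,d\rho-\alpha(\zeta)$, so $(\rho,P,\zeta)\in\R^+\times\R\times\cC_n$ are canonical variables for the non-rectilinear states. For a Kepler state with angular momentum $G>0$ we write in the same way
\[
x=\rho\,u',\qquad X=P\,u'+\frac G\rho\,v',\qquad \xi=\sqrt G\,(u'+iv')\in\cC_d,
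\]
so that $X\cdot dx=P\,d\rho-\alpha(\xi)$. The angular momentum of the projection on the first $k$ axes is the function $G_k\ge0$ given by
\[
G_k^2=\sum_{i<j\le k}(x_iX_j-x_jX_i)^2=\sum_{i<j\le k}\big(\im\bar\xi_i\xi_j\big)^2,\qquad G_d=G .
\]
We use the last expression to define $G_k$ on every cone.

A connection is called {\sl invariant} if its domain is $\R^+\times\R\times V$, where $V\subset\cC_n$ is open and invariant under $\zeta\mapsto e^{it}\zeta$. Such a domain consists of whole solutions, because ${\cal H}_\omega$ depends only on $\rho$, $P$ and $J(\zeta)$.

\stat{Proposition 1}{\sl Every connection preserves $\rho$ and $P$ and satisfies $L=2G$. The invariant connections are precisely the maps $(\rho,P,\zeta)\mapsto(\rho,P,\varphi(\zeta))$, where $\varphi=(\xi,\eta):V\to\cC_d\times\C^{n-d}$ is canonical and $J(\zeta)=2J(\xi)$. They satisfy $\varphi(e^{it}\zeta)=(e^{2it}\xi,\eta)$.}
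\pf Computing the bracket $\{|x|,|X|^2\}$ from both sides of (\ref{radial}) gives $x\cdot X/|x|=q\cdot Q/(2|q|^2)$, so $P$ is preserved. Since
\[
|X|^2=P^2+\frac{G^2}{\rho^2},\qquad \frac{|Q|^2}{4|q|^2}=P^2+\frac{L^2}{4\rho^2},
\]
we get $L=2G$. The flows of $\rho$ and $P$ are translations of $P$ and $\rho$, and a connection intertwines them. Thus $(\xi,\eta)$ depends on $\zeta$ alone. The converse follows from the same two formulas, and the last assertion follows by comparing the flows of $J(\zeta)$ and $2J(\xi)$.\fin

The next two propositions are homogeneous versions of Biran's disc bundle decompositions \cite{Bir} of the projective space and the quadric, which Oakley and Usher \cite{OU} made explicit. We prove them in the form needed here.

\stat{Proposition 2}{\sl The map
\[
A(\zeta,b)=\frac{a\zeta+b\bar\zeta}{|\zeta|},\qquad a=\sqrt{|\zeta|^2+|b|^2},
\]
is a diffeomorphism from $\cC_k\times\C$ onto $\{z\in\C^k:|z\cdot z|<|z|^2\}$, the set of vectors with independent real and imaginary parts. For $z=A(\zeta,b)$,}
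\[
\alpha(z)=\alpha(\zeta)+\alpha(b),\quad J(z)=J(\zeta)+2J(b),\quad \im\bar z_iz_j=\im\bar\zeta_i\zeta_j .
\]
\pf We have $|z|^2=a^2+|b|^2$ and $z\cdot z=2ab$, with $a>|b|$. This leads to
\begin{equation}\label{Ainv}
2a^2=|z|^2+\sqrt{|z|^4-|z\cdot z|^2},\quad b=\frac{z\cdot z}{2a},\quad \zeta=\frac{az-b\bar z}{\sqrt{a^2-|b|^2}} .
\end{equation}
Conversely, these formulas are smooth on $|z\cdot z|<|z|^2$, and substitution gives $\zeta\cdot\zeta=0$, $|\zeta|^2=a^2-|b|^2$ and $A(\zeta,b)=z$.

Put $e=\zeta/|\zeta|$. As $e\cdot e=e\cdot de=0$, there are no cross terms in $\alpha(ae+b\bar e)$, and (\ref{rules}) gives $\alpha(z)=(a^2-|b|^2)\alpha(e)+\alpha(b)=\alpha(\zeta)+\alpha(b)$. Finally, the two cross terms in $\bar z_iz_j$ are complex conjugates, so $\im\bar z_iz_j=(a^2-|b|^2)\im\bar e_ie_j$.\fin

\stat{Proposition 3}{\sl For $3\le k\le m$ there is an explicit diffeomorphism $\hat\zeta=E(\zeta,c_{k+1},\dots,c_m)$ from $\cC_k\times\C^{m-k}$ onto $\{G_k>0\}\subset\cC_m$. It commutes with multiplication by $e^{it}$ and satisfies, for $k\le l\le m$,
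\[
\alpha(\hat\zeta)=\alpha(\zeta)+\sum_{j=k+1}^m\alpha(c_j),\qquad G_l(\hat\zeta)=J(\zeta)+\sum_{j=k+1}^lJ(c_j).
\]
The omitted set $\{G_k=0\}$ has codimension at least $k-1$.}
\pf For $m=k$ take the identity. For $m=k+1$ put
\begin{equation}\label{E}
E(\zeta,c)=\Big(A(\zeta,b),\ c\sqrt{a/r}\Big),\quad r=\sqrt{|\zeta|^2+|c|^2},\quad b=-\frac{c^2}{2r}.
\end{equation}
Here $a=r-|b|$, because $(r-|b|)^2-|b|^2=|\zeta|^2$. The square of the last component is $-2ab$, so $E(\zeta,c)\in\cC_{k+1}$, and its norm is $a+|b|=r$. By (\ref{rules}), $\alpha(b)=(|b|/r)\,\alpha(c)$, while the last component contributes $(a/r)\,\alpha(c)$. The sum is $\alpha(c)$, as required. Multiplying $\zeta$ and $c$ by $e^{it}$ multiplies $b$ by $e^{2it}$ and $E$ by $e^{it}$.

Let $\hat\zeta=(z,z_{k+1})\in\cC_{k+1}$ have $G_k>0$. Then $z=A(\zeta,b)$ for a unique $(\zeta,b)$, and $z_{k+1}^2=-2ab$, so that $r:=|\hat\zeta|=a+|b|$. The number $c=z_{k+1}\sqrt{r/a}$ satisfies $c^2=-2rb$ and $|c|^2=r^2-|\zeta|^2$. This gives a smooth inverse. The omitted points are $e^{it}(p,\pm i|p|)$ with $p\in\R^k\setminus0$. They form a submanifold of dimension $k+1$ in a manifold of dimension $2k$.

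For general $m$ we iterate. By the last identity of Proposition~2, a step does not alter the functions $G_l$ already present. This gives both the formula for $G_l$ and the description of the image.\fin

\section{Switching to iterated Andoyer variables}
We identify $z\in\C^4$ isometrically with the matrix
\begin{equation}\label{matrix}
Z=(Z_1|Z_2)=\frac1{\sqrt2}\begin{pmatrix}z_1+iz_2& z_3-iz_4\\ -z_3-iz_4& z_1-iz_2\end{pmatrix},
\end{equation}
whose columns are $Z_1,Z_2$. As $z\cdot z=2\det Z$, the cone $\cC_4$ is the set of matrices of rank one. Write $(p_1,p_2)^\perp=(-\bar p_2,\bar p_1)$, for rows and columns alike. If $z$ corresponds to the product $yw$ of a column and a row, then $\bar z$ corresponds to $y^\perp w^\perp$.

For $y\in\C^2$ and $\eta\in\C$ with $|\eta|<|y|$, let
\begin{equation}\label{S}
S(y,\eta)=y\,w,\qquad w=\frac{(\kappa,\eta)}{|y|},\qquad \kappa=\sqrt{|y|^2-|\eta|^2}.
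\end{equation}
This is a diffeomorphism onto $\cC_4\setminus\{Z_1=0\}$, with inverse
\[
y=\frac{|Z|}{|Z_1|}\,Z_1,\qquad \eta=\frac{\bar Z_1\cdot Z_2}{|Z_1|}.
\]
The omitted set has codimension two. Since $|w|=1$ and $\kappa$ is real, (\ref{rules}) gives
\begin{equation}\label{Sid}
\alpha(S)=\alpha(y)+\alpha(\eta),\qquad J(S)=J(y).
\end{equation}

We also need the classical spinor double covering $s:\C^2\setminus0\to\cC_3$, whose fibres are the pairs $\pm y$. For $y=(p_1,p_2)$ it is
\[
s(y)=\frac{1}{2|y|}\big(i(p_1^2+p_2^2),\ p_1^2-p_2^2,\ 2p_1p_2\big).
\]
This is the image of $y\otimes y/(\sqrt2\,|y|)$ under a linear isometry, so
\begin{equation}\label{sid}
\alpha(s(y))=\alpha(y),\qquad J(y)=2J(s(y)).
\end{equation}

The step to be iterated is $F(y,b,\eta)=A(S(y,\eta),b)$. With $a=\sqrt{|y|^2+|b|^2}$, its two columns are
\begin{equation}\label{F}
y'=\frac{a\kappa\,y-b\bar\eta\,y^\perp}{|y|^2},\qquad c=\frac{a\eta\,y+b\kappa\,y^\perp}{|y|^2}.
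\end{equation}

\stat{Proposition 4}{\sl The map $F$ is a diffeomorphism from $\{(y,b,\eta):|\eta|<|y|\}$ onto the set of all matrices $(y'|c)$ except those with $\bar y'\cdot c=0$ and $|y'|\le|c|$. The omitted set has codimension at least two. Moreover $F(e^{it}y,e^{2it}b,\eta)=e^{it}F(y,b,\eta)$ and}
\begin{align}
&\alpha(y')+\alpha(c)=\alpha(y)+\alpha(b)+\alpha(\eta),\label{F1}\\
&J(y')+J(c)=J(y)+2J(b),\label{F2}\\
&J(y')=J(y)+J(b)-J(\eta).\label{F3}
\end{align}
\pf Proposition~2 and (\ref{Sid}) show that $F$ is a diffeomorphism onto its image and give (\ref{F1}) and (\ref{F2}). The vectors $y$ and $y^\perp$ are Hermitian orthogonal and have equal norms. Hence $|y'|^2=(a^2\kappa^2+|b|^2|\eta|^2)/|y|^2=\kappa^2+|b|^2$, which is (\ref{F3}). The equivariance is read from (\ref{F}).

If $\zeta=|\zeta|\,uw$ with $u,w$ unit vectors, then $A(\zeta,b)=a\,uw+b\,u^\perp w^\perp$ has singular values $a>|b|$. The map $A$ omits the matrices with equal singular values, that is, those with orthogonal columns of equal length. The map $S$ omits the case $w_1=0$, which gives exactly the matrices with orthogonal columns of which the first is shorter. Finally, $\bar y'\cdot c=0$ defines a submanifold of codimension two away from the origin.\fin

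We can now state the main result.

\stat{Theorem 1}{\sl For every $d\ge3$ there is an invariant connection
\[
(q,Q)\longmapsto(x,X,\eta_3,\dots,\eta_d),\qquad \eta_k\in\C,
\]
between the $(2d-2)$-D isotropic oscillator and the $d$-D Kepler system, given by rational operations and square roots. Its domain $U$ is the complement of a closed set of codimension at least two, so it is connected and dense. It induces a symplectomorphism from $U/\{\pm1\}$ onto the open set $W$ defined by
\begin{equation}\label{W}
\tfrac12\big(|\eta_3|^2+\dots+|\eta_k|^2\big)<G_3+G_k,\qquad k=3,\dots,d.
\end{equation}
Thus the integrals $\eta_k$ take all complex values, and on each of their joint levels the regularized oscillator is the Kepler system on the region (\ref{W}).}
\pf Let $n=2d-2$. We construct the map $\varphi$ of Proposition~1 by solving successively
\begin{align*}
{\rm(i)}\quad&\zeta=E(\zeta',c_4,\dots,c_d),\qquad \zeta'\in\cC_4,\quad c_k\in\C^2,\\
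{\rm(ii)}\quad&\zeta'=S(y_d,\eta_d),\\
{\rm(iii)}\quad&(y_k|c_k)=F(y_{k-1},b_k,\eta_{k-1}),\qquad k=d,d-1,\dots,4,
\end{align*}
and then putting
\[
{\rm(iv)}\quad\xi=E\big(s(y_3),b_4,\dots,b_d\big)\in\cC_d .
\]
In (i) the $n-4=2(d-3)$ scalar variables of Proposition~3 have been grouped in pairs.

{\sl Domain.} Each equation in (i)--(iii) has a unique solution outside a relatively closed set of codimension at least two, and solving it is a diffeomorphism onto an open set. So the set $V\subset\cC_n$ on which all of them can be solved is open, and its complement has codimension at least two. When $\zeta$ is multiplied by $e^{it}$, the variables $\zeta',c_k,y_k$ are multiplied by $e^{it}$, the $b_k$ are multiplied by $e^{2it}$, and the $\eta_k$ do not change. Hence $V$ is invariant. The rectilinear states have codimension at least $n-1\ge3$, so $U=\R^+\times\R\times V$ is as stated.

{\sl Canonical character.} Proposition~3 and equations (\ref{Sid}), (\ref{F1}) and (\ref{sid}) give
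\begin{align*}
\alpha(\zeta)&=\alpha(y_d)+\alpha(\eta_d)+\sum_{k=4}^d\alpha(c_k)\\
&=\alpha(y_3)+\sum_{k=4}^d\alpha(b_k)+\sum_{k=3}^d\alpha(\eta_k)=\alpha(\xi)+\alpha(\eta).
\end{align*}
Using (\ref{F2}) in place of (\ref{F1}), we get
\[
J(\zeta)=J(y_d)+\sum_{k=4}^dJ(c_k)=J(y_3)+2\sum_{k=4}^dJ(b_k)=2J(\xi).
\]
By Proposition~1 we have a connection.

{\sl Fibres and image.} Let $(\xi,\eta)$ be given. Step (iv) can be reversed if and only if $G_3>0$. It then determines the $b_k$, and it determines $y_3$ up to sign, with
\[
J(y_3)=2G_3,\qquad J(b_k)=G_k-G_{k-1}.
\]
We now read (iii) for $k=4,\dots,d$, and then (ii) and (i), as formulas for their left-hand sides. The only requirements are $J(\eta_k)<J(y_k)$ for $k=3,\dots,d$. By (\ref{F3}) and induction,
\[
J(y_k)=G_3+G_k-\sum_{j=3}^{k-1}J(\eta_j).
\]
So the requirements are exactly the inequalities (\ref{W}), the first of which implies $G_3>0$. The two signs of $y_3$ give the two preimages $\pm\zeta$, that is, $\pm(q,Q)$. For any $\eta$, the inequalities hold when $G_3$ is large. The assertion about the flows follows from (\ref{time}).\fin

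The whole construction is summarized in the diagram
\[
\begin{array}{ccc}
(q,Q)&\longrightarrow&(\rho,P,\zeta)\\[1ex]
\big\downarrow&&\big\downarrow\ {\scriptstyle\rm (i)-(iv)}\\[1ex]
(x,X,\eta)&\longleftarrow&(\rho,P,\xi,\eta)
\end{array}
\]
The inverse process uses only the formulas (\ref{Ainv}), (\ref{E}), (\ref{S}), (\ref{F}) and the choice of a spinor $y_3$.

For $d=3$ step (iii) is absent. Ferrer's momenta are $M=L/2$ and $N=\frac12(q_2Q_1-q_1Q_2+q_4Q_3-q_3Q_4)$, and the columns of the matrix (\ref{matrix}) of $\zeta$ satisfy
\[
J(Z_1)=M+N,\qquad J(Z_2)=J(\eta_3)=M-N.
\]
We recover his theorem, with a Cartesian pair in place of $(\nu,N)$, on the domain $M+N>0$. This domain includes the non-rectilinear states with $N=M$, where the Andoyer angles are undefined. For $d=5$ and $d=9$ we obtain the Hurwitz dimensions without the Hurwitz constraints, and the remaining values of $d$ are treated on the same footing. There is no conflict with \cite{Kom}, because here $x$ depends on the momenta, as it does in \cite{Fer}.

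Fewer oscillators suffice if we accept more sheets.

\stat{Corollary}{\sl For all $n\ge d\ge3$ there is an explicit invariant connection, defined outside a set of codimension at least two, whose nonempty fibres have exactly $\max\{2,2^{\,2d-1-n}\}$ points.}
\pf The two-to-one map $\sq(c)=c^2/(\sqrt2\,|c|)$ of $\C\setminus0$ preserves $\alpha$ and halves $J$. If $d<n<2d-2$, replace $2d-2-n$ of the steps (iii) by $y_{k-1}=y_k$ and $b_k=\sq(c_k)$, with a scalar $c_k$ and no $\eta_{k-1}$. Identities (\ref{F1}) and (\ref{F2}) persist. Each replacement saves one oscillator and doubles the fibres.

If $n=d$, replace all the steps (iii) in this way and take $\zeta'\in\cC_3$ in (i). Instead of (ii), write $\zeta'=s(p_1,p_2)$ and put $y_d=(\sq p_1,\sq p_2)$. This map $\zeta'\mapsto y_d$ is well defined and two-to-one on $p_1p_2\ne0$, and it preserves $\alpha$ and $J$.

If $n>2d-2$, step (i) leaves a surplus vector $c\in\C^{n-2d+2}$. Let $p$ be the first component of $y_3$, and exclude $p=0$. Before step (iv), replace $p$ by $p\sqrt{1+|c|^2/|p|^2}$ and append $c\,\bar p/|p|$ to $\eta$. This change is injective, it preserves the total form $\alpha$ by (\ref{rules}), and it adds $J(c)$ to $J(y_3)$.

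In all three cases the new omitted sets are invariant and have codimension at least two, so Proposition~1 applies as before.\fin

\section{Returning to the excluded solutions}
We first show that some exclusions are forced on every connection.

\stat{Proposition 5}{\sl Let $d\ge3$.
\begin{enumerate}
\item[(a)] No connection is defined at a rectilinear state.
\item[(b)] No invariant connection has $V=\cC_n$. If $\cC_n\setminus V$ has codimension at least three, then $n=2d-2$; if moreover $d=3$, the connection is not one-to-one up to sign.
\item[(c)] Let $d\ge4$ and let an invariant connection be one-to-one up to sign. For any fixed $\eta$, the set of those $\xi\in\cC_d$ for which $(\xi,\eta)$ is not attained cannot have codimension at least three.
\item[(d)] If $n=d$ and $V$ has full measure, some fibre has at least $2^{d-1}$ points.
\end{enumerate}}
\pf (a) Fix $\rho$ and $P$ at their values at the rectilinear state. By Proposition~1 we get a local symplectomorphism from $T^*S^{n-1}$ to $T^*S^{d-1}\times\C^{n-d}$, defined near a point of the zero section, with $L^2=4G^2$. Here $L$ and $G$ are the lengths of the covectors. Their zero sets have dimensions $n-1$ and $d-1+2(n-d)$, so $n=d$.

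The map then restricts to a local diffeomorphism $f$ of the zero sections. Being symplectic, it acts on their normal bundles by the inverse transpose of $df$. Comparing the Hessians of $L^2$ and $4G^2$, we find that $df$ doubles all lengths. This is impossible between unit spheres of dimension $d-1\ge2$, since doubling lengths divides the curvature by four.

(b) Let $\cQ_k\subset\C P^{k-1}$ be the quadric obtained by reducing $\cC_k$ at a level of $J$, and let $\chi_k$ be its hyperplane class. The reduced form is K\"ahler, and $c_1(\cQ_k)=(k-2)\chi_k$ by adjunction. At each level, $\varphi$ induces a local symplectomorphism $f$ from an open subset of $\cQ_n$ to $\cQ_d\times\C^{n-d}$. The relation $\varphi(e^{it}\zeta)=(e^{2it}\xi,\eta)$ between the circle bundles gives $f^*\chi_d=2\chi_n$. Equality of the Chern classes therefore reads
\[
(n-2)\chi_n=2(d-2)\chi_n\quad\text{on the domain of }f.
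\]
Suppose that $\cC_n\setminus V$ has codimension at least three. The group $\R^+\times SO(n)$ acts transitively on $\cC_n$. By transversality, applied to local lifts, and by the invariance of $V$, almost every translate of a given compact surface in $\cQ_n$ lies in the domain of $f$ at the corresponding level. Taking a conic, on which $\chi_n\ne0$, we obtain $n=2d-2$.

If $d=3$, then $\cQ_4=S^2\times S^2$, and in the same way the domain of $f$ contains two spheres which meet transversally in one point. If $\varphi$ were one-to-one up to sign, $f$ would be an open embedding in $S^2\times\C$. But all intersection numbers of compact surfaces vanish there, since they can be separated by a translation.

It remains to exclude $V=\cC_n$. In that case $n=2d-2>d$, and $\varphi$ maps the compact manifold $\{J(\zeta)=2\}$ by a local diffeomorphism into the connected noncompact manifold $\{J(\xi)=1\}\times\C^{n-d}$. The image would be both open and compact, which is impossible.

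(c) For $d\ge4$ the cone $\cC_d$ is simply connected, being the product of $\R^+$ and the manifold of orthonormal 2-frames in $\R^d$. It remains so after removing a closed set of codimension at least three. The loop $(e^{it}\xi,\eta)$, $0\le t\le2\pi$, would then be contractible in $\varphi(V)$. However, in the double covering $V\to\varphi(V)$ it lifts to the path $e^{it/2}\zeta$, which is not closed.

(d) The symplectic volume of $\{J<\ell\}\subset\cC_d$ is finite and proportional to $\ell^{\,d-1}$. The map $\varphi$ preserves volume locally, and $\varphi^{-1}\{J<1\}=V\cap\{J<2\}$. So the mean number of preimages over $\{J<1\}$ is $2^{d-1}$.\fin

Thus the set $M+N=0$, omitted from the domain when $d=3$, has the best possible codimension. So does the set $G_3=0$, omitted from the image at $\eta=0$ when $d\ge4$. The number of sheets in the Corollary is minimal for $n=d$. It is also minimal for $n\ge2d-2$, since $\varphi(-\zeta)=\varphi(\zeta)$ by Proposition~1.

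Part (a) explains why the bilinear relation is retained for rectilinear solutions in \cite{Fer,FC}. The obstruction disappears, however, if we give up (\ref{radial}). We use the theorem of Ligon and Schaaf \cite{LS}, for which \cite{HL} gives a proof in any dimension. It states that the region ${\cal K}_1<0$ is symplectomorphic to the set of nonzero covectors of $S^d$ which do not lie over the north pole. Under this map ${\cal K}_1=-1/(2D^2)$, where $D$ is the length of the covector, and collision orbits correspond to great circles through the pole. The regularized Kepler system is therefore $\cC_{d+1}$, with $D=J(\xi)$. We place the pole on the first axis.

\stat{Theorem 2}{\sl Let $d\ge3$ and $\omega=1$. Outside a closed, flow-invariant subset of $\C^{2d-2}$ of codimension at least two, there is an explicit canonical map
\[
z=q+iQ\longmapsto(\xi,\eta)\in\cC_{d+1}\times\C^{d-2},
\]
one-to-one up to sign, such that ${\cal H}_1=2D$ and hence ${\cal K}_1=-2/{\cal H}_1^2$. Its domain contains almost every rectilinear solution, and it takes these solutions to regularized collision orbits. Any given nonzero rectilinear solution lies in the domain after a rotation of the axes.}
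\pf Group the coordinates in pairs, $z=(y_{d+1},c_4,\dots,c_{d+1})$, and apply only steps (iii) and (iv), with $d+1$ in place of $d$. The proof of Theorem~1 gives the assertions about the domain and the fibres, together with $\alpha(z)=\alpha(\xi)+\alpha(\eta)$ and ${\cal H}_1=J(z)=2J(\xi)$.

The rectilinear solutions are $e^{-i\tau}z$ with $z$ real, up to a shift of time. By (\ref{F}), the map $F$ commutes with complex conjugation of all entries, so it restricts to a diffeomorphism between real points. The real matrices which it omits lie in the hypersurface $y'\cdot c=0$. Hence almost every real $z$ is in the domain, and for such $z$ all the $y_k$, $b_k$ and $\eta_k$ are real. The domain is a cone, so every real $z\neq0$ can be rotated into it.

For real $y_3$, the vector $s(y_3)$ has its first component imaginary and the others real. By (\ref{E}) this property survives the adjunction of the real variables $b_k$. So $\im\xi$ lies on the first axis, and the great circle spanned by $\operatorname{Re}\xi$ and $\im\xi$ passes through the pole.\fin

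Two questions are left open. We have not determined the least number of sheets for $d<n<2d-2$ when only a set of codimension two may be removed; in particular, we do not claim that $2d-2$ is the least dimension which allows two sheets. Nor do we know whether, for $d\ge4$, the set removed from the oscillator in Theorem~1 can be given a higher codimension. By Proposition~5(b), $n=2d-2$ is the only dimension in which this could happen.

\end{document}
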